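# All but Finitely Many Positive Integers Are Group Numbers.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{gnu}(n)$ denote the number of isomorphism classes of groups of order $n$. The gnu-hunting conjecture asserts that every positive integer is a value of this function. We prove that every integer $m$ beyond an effectively computable threshold is a value. The order attaining $m$ may be taken of the form $7p_1p_2p_3q^2r^3$ and smaller than a fixed power of $m$. We also show that the values attained at cubefree orders have density one.

## 1. Introduction.

Exact formulas for the number of groups of a given order go back to Hölder, who treated orders with few prime factors in [9] and squarefree orders in [10]. Following Conway, Dietrich and O'Brien [3], we write $\operatorname{gnu}(n)$ for this number and call its values *group numbers*. Much is known about the size and distribution of these values (see [1], [6] and [13]), and there are further formulas for orders with few prime factors [5]. It is not known which integers occur. The *gnu-hunting conjecture* predicts that all positive integers do (see [3] and [1, §21.6]).

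The main evidence is a computation of R. K. Dennis, reported in [1] and [3], showing that every positive integer below $10^7$ is attained at a squarefree order. His approach uses the graph of congruences $q\equiv1\pmod p$ among the prime divisors of $n$. For suitable graphs, Hölder's formula counts the independent sets of a forest. This leads to Linek's problem [12] on the numbers of independent sets of trees, for which Chan, Heilman and Panova [2] obtain a positive power of $x$ distinct values up to $x$. We know of no earlier proof that only finitely many integers can fail to be group numbers.

Our starting point is the method by which Gruber, Keller, Lewis, Naughton and Strasser [8] characterized the prime graphs of solvable groups. They record the fixed point free actions in Hall $\{p,q\}$-subgroups as arrows of a *Frobenius digraph*. They find the configurations of arrows that no group can contain, and they realize the others by choosing primes in layers with Dirichlet's theorem.

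We attach such a digraph to an order instead of a group, and we deliberately prescribe arrows that no single group of that order can use together. A prime $p$ acting on two Sylow subgroups contributes a number of groups that is linear in $p$. The contributions of different primes ordinarily multiply. When the actions exclude each other, the contributions add. In this way we make $\operatorname{gnu}(n)$ a linear function of three primes, to which Vinogradov's method applies.

**Theorem 1.** *There is an effectively computable constant $m_0$ such that every integer $m\ge m_0$ is a group number. More precisely,*
$$m=\operatorname{gnu}(7p_1p_2p_3q^2r^3)$$
*for some distinct primes $p_1,p_2,p_3,q,r>7$.*

We have not computed $m_0$, and we expect the value given by our proof to be far larger than $10^7$. The finitely many integers in between are not covered here.

The least order attaining $m$ is denoted $\operatorname{moa}(m)$ in [3]. Our construction bounds it polynomially. Since $\operatorname{moa}$ is injective, such a bound is best possible apart from the exponent.

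**Corollary 2.** *There is an absolute constant $C$ such that $\operatorname{moa}(m)\le m^C$ for all $m\ge m_0$.*

A version with two variable primes avoids the cube.

**Theorem 3.** *The integers $\operatorname{gnu}(n)$, with $n$ odd and cubefree, have natural density one.*

Section 2 introduces the digraph, and Section 3 counts the groups. Section 4 contains the analytic input, and Section 5 proves the results above.

We use the following conventions. All groups are finite, and $C_k$ is the cyclic group of order $k$. Primes are called *unrelated* if they are distinct and none is congruent to $1$ modulo another. If $A\le\operatorname{Aut}(Q)$, then $N(A)$ is its normalizer in $\operatorname{Aut}(Q)$. The symbols $\varphi,\mu,\tau,\Lambda$ denote the usual arithmetic functions, and $\mathrm e(x)=\exp(2\pi ix)$.

## 2. The Frobenius Digraph of an Order.

We first collect in one digraph the Frobenius actions available to groups of order $n$.

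**Definition.** The digraph $\vec\Gamma_n$ has the prime divisors of $n$ as its vertices. For distinct vertices $p$ and $q$, let $d$ be the multiplicative order of $q$ modulo $p$. There is an arrow $p\xrightarrow{d}q$, with *label* $d$, if $q^d$ divides $n$.

Thus $p\xrightarrow{d}q$ says that the order of the Frobenius group $\mathbb F_{q^d}\rtimes C_p$ divides $n$. As in [8], the arrow points from complement to kernel. If there is no arrow $p\to q$, then a $q$-group of order dividing $n$ has no automorphism of order $p$, since such an automorphism would act nontrivially on the Frattini quotient.

A group $G$ of odd order is solvable [7]. By Hall's theorem it has pairwise permutable Sylow subgroups $G_p$, one for each prime. We always choose Sylow subgroups in this way.

**Lemma 2.1.** *Let $G$ have odd order $n$. If there is no arrow $q\to p$ in $\vec\Gamma_n$, then $G_p$ normalizes $G_q$. In particular, $G_q$ is normal in $G$ if no arrow leaves $q$, and $[G_p,G_q]=1$ if no arrow joins the distinct primes $p$ and $q$.*

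*Proof.* The number of Sylow $q$-subgroups of $G_pG_q$ is a power $p^j$ that divides $n$ and is congruent to $1$ modulo $q$. If $j>0$, there is an arrow $q\to p$. ∎

The next lemma is the Dirichlet step from the construction in [8], with prescribed labels and a bound on the new prime.

**Lemma 2.2.** *Let $n>1$ be coprime to $6$, and let $1\le e\le3$. For each $p$ in some set of prime divisors of $n$, choose a divisor $d_p\le e$ of $p-1$. Then there is a prime $q$ with $n<q\le n^{C_0}$ such that $\vec\Gamma_{nq^e}$ is obtained from $\vec\Gamma_n$ by adding the vertex $q$ and exactly the arrows $p\xrightarrow{d_p}q$. Here $C_0$ is an absolute constant.*

*Proof.* Choose $0<v<n$ that has order $d_p$ modulo each chosen prime $p$, and order $p-1\ge4$ modulo every other prime divisor $p$ of $n$. By Linnik's theorem [11, Ch. 18], the least prime in a reduced residue class is at most a fixed power of the modulus. Let $q$ be the least prime congruent to $v+n$ modulo $n^2$. The arrows entering $q$ are the required ones, and no arrow leaves $q$ because $q>n$. ∎

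## 3. Counting Groups.

In this section, we count the groups whose orders have the following digraph, or one of its induced subdigraphs:
$$
\begin{gathered}
p_1\xrightarrow{1}q,\qquad p_2\xrightarrow{2}q,\qquad p_3\xrightarrow{2}q,\\
p_2\xrightarrow{2}r,\qquad p_3\xrightarrow{3}r,\qquad \ell\xrightarrow{1}p_3 .
\end{gathered}\tag{1}
$$
All primes in this section are odd, and $k$ denotes a product of unrelated primes. By Lemma 2.1, every group of order dividing $k$ is cyclic.

**Definition.** Let $q$ be a prime not dividing $k$. A *pair of order $q^e$* is a group $Q$ of order $q^e$ together with a subgroup $A\le\operatorname{Aut}(Q)$ of order dividing $k$. We identify $(Q,A)$ with $(Q',A')$ if some isomorphism $Q\to Q'$ carries $A$ to $A'$.

The first lemma is a form of the usual isomorphism criterion for coprime semidirect products, which goes back to Taunt [14].

**Lemma 3.1.** *Let $n=kq^er^f$, where $q$ and $r$ are distinct primes not dividing $k$, and suppose that no arrow of $\vec\Gamma_n$ leaves $q$ or $r$. Then*
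$$\operatorname{gnu}(n)=\sum_{(Q,A)}\ \sum_{(R,B)}w(A,B),$$
*where the sums run over the pairs of orders $q^e$ and $r^f$, and the weights have the following properties.*

*(a) If $|A|$ and $|B|$ are coprime, then $w(A,B)=1$.*

*(b) If $\gcd(|A|,|B|)$ is a prime $p$, then $w(A,B)=(p-1)/|U|$. Here $U\le\mathbb F_p^\times$ is generated by the power maps that $N(A)$ and $N(B)$ induce on the subgroups of order $p$ of $A$ and $B$.*

*Proof.* By Lemma 2.1, a group of order $n$ has the form $G=(Q\times R)\rtimes C_k$. Let $D$ be the image of $C_k$ in $\operatorname{Aut}(Q)\times\operatorname{Aut}(R)$. The subgroups $Q$ and $R$ are characteristic, and the complements of $Q\times R$ are conjugate. Hence $G$ determines the triple $(Q,R,D)$ up to isomorphism. Conversely, since $k$ is squarefree,
$$G\cong\big((Q\times R)\rtimes D\big)\times C_{k/|D|},$$
and every $D$ of order dividing $k$ occurs.

Sort the triples according to the projections $A$ and $B$ of $D$. The number $w(A,B)$ of triples belonging to two given pairs is the number of orbits of $N(A)\times N(B)$ on the subgroups $D\le A\times B$ that have order dividing $k$ and project onto both factors.

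In case (a), necessarily $D=A\times B$. In case (b), only the Sylow $p$-subgroup of $D$ can vary. Fix $a\in A$ and $b\in B$ of order $p$. The possibilities are $\langle(a,b^j)\rangle$ with $j\in\mathbb F_p^\times$. The maps $a\mapsto a^x$ and $b\mapsto b^y$ replace $j$ by $jy/x$, so the orbits are the cosets of $U$. ∎

To list the pairs, we need a standard fact about irreducible cyclic groups.

**Lemma 3.2.** *Let $A\le\mathrm{GL}_d(q)$ be cyclic, and suppose that $q$ has order $d$ modulo some prime divisor $p$ of $|A|$. Then $A$ is conjugate to a subgroup of $\mathbb F_{q^d}^\times$. In particular, $|A|$ divides $q^d-1$ and determines $A$ up to conjugacy. The automorphisms of $A$ induced by $N(A)$ are the powers of $a\mapsto a^q$.*

*Proof.* An element of order $p$ in $A$ has an irreducible minimal polynomial of degree $d$. It therefore generates a field of $q^d$ matrices, over which the underlying space has dimension one. This field is its own centralizer, so it contains $A$ and is spanned by $A$. The normalizer of $A$ thus acts by field automorphisms. All of these occur, because the Frobenius map is $\mathbb F_q$-linear. ∎

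We now treat the two vertices $q$ and $r$ of (1). At each of them, one kind of action excludes another.

**Lemma 3.3.** *Let $k=p_1k'$, and suppose that $q\equiv1\pmod{p_1}$ and $q\equiv-1\pmod{k'}$. The pairs $(Q,A)$ of order $q^2$ are as follows.*

*(a) There are $(p_1+9)/2$ pairs in which $|A|$ divides $p_1$.*

*(b) For each divisor $t>1$ of $k'$, there is one pair with $|A|=t$ and one with $|A|=tp_1$. In these pairs, $N(A)$ induces exactly the powers of $a\mapsto a^q$.*

*Proof.* The group $\operatorname{Aut}(C_{q^2})$ is cyclic of order $q(q-1)$. It gives two pairs, both of type (a). Now let $Q=C_q\times C_q$. The choice $A=1$ gives one more pair.

Every subgroup of order $p_1$ of $\mathrm{GL}_2(q)$ is diagonalizable, and there are $p_1+1$ diagonal subgroups of this order. Comparing eigenvalues, we see that two of them are conjugate exactly when they are equal or are interchanged by swapping the coordinates. The swap fixes two of them, namely those generated by $\operatorname{diag}(\zeta,\zeta)$ and $\operatorname{diag}(\zeta,\zeta^{-1})$, where $\zeta$ has order $p_1$. So there are $(p_1+3)/2$ classes, and (a) follows.

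Part (b) follows from Lemma 3.2, since $k$ divides $q^2-1$. ∎

**Lemma 3.4.** *Let $f\in\{2,3\}$. Suppose that the arrows of $\vec\Gamma_{kr^f}$ entering $r$ are $p_2\xrightarrow{2}r$ and possibly, when $f=3$, an arrow $p_3\xrightarrow{3}r$. The pairs $(R,B)$ of order $r^f$ are as follows.*

*(a) If $f=2$, there are two pairs with $B=1$ and one with $|B|=p_2$.*

*(b) If $f=3$, there are five pairs with $B=1$ and two with $|B|=p_2$. If the second arrow is present, there is also one with $|B|=p_3$.*

*In every case, $N(B)$ induces exactly the powers of $b\mapsto b^r$.*

*Proof.* Part (a) follows from Lemma 3.2, because $C_{r^2}$ has no automorphism of order $p_2$. So let $f=3$. There are five groups of order $r^3$, and they give the pairs with $B=1$.

Suppose that $p_3$ divides $|B|$. As $B$ acts faithfully on $R/\Phi(R)$, this space has dimension $3$, and $R$ is elementary abelian. By Lemma 3.2, $|B|$ divides $r^3-1$, which is congruent to $-2$ modulo $p_2$. Thus $|B|=p_3$, and the same lemma gives uniqueness and the action of $N(B)$.

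It remains to consider $|B|=p_2$. Here $R/\Phi(R)$ has an irreducible constituent of dimension $2$, so $R$ is not cyclic. Nor is $R$ one of the two groups of exponent $r^2$. Each of those has a Frattini quotient of dimension $2$, and its elements of order dividing $r$ form a characteristic subgroup of index $r$.

Hence $R$ is elementary abelian, or extraspecial of exponent $r$. Its automorphism group is $\mathrm{GL}_3(r)$ or $(C_r\times C_r)\rtimes\mathrm{GL}_2(r)$, respectively. In both cases a subgroup $\mathbb F_{r^2}^\times\le\mathrm{GL}_2(r)$ contains a Sylow $p_2$-subgroup. So there is exactly one class of subgroups of order $p_2$, and a generator $b$ is conjugate to $b^r=b^{-1}$. The nontrivial eigenvalues of $b$ on $R/\Phi(R)$ form a single pair $\zeta,\zeta^{-1}$. Therefore $b$ is conjugate to $b^j$ only for $j\equiv\pm1\pmod{p_2}$. ∎

Combining these lists gives the formulas on which the paper rests.

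**Theorem 3.5.** *Let $p_1,p_2,p_3,q,r,\ell$ denote distinct odd primes. In each of the following cases, assume that the digraph of the stated order is the subdigraph of (1) induced on the letters that appear. Put*
$$h_1=\frac{p_1-1}{2},\qquad h_2=\frac{p_2-1}{2},\qquad h_3=\frac{p_3-1}{6}.$$

*(a)* $\operatorname{gnu}(p_1p_2q^2r^2)=3h_1+2h_2+19$.

*(b)* $\operatorname{gnu}(p_1p_2q^2r^3)=7h_1+4h_2+45$.

*(c)* $\operatorname{gnu}(p_1p_2p_3q^2r^3)=8h_1+8h_2+4h_3+76$.

*(d)* $\operatorname{gnu}(\ell p_1p_2p_3q^2r^3)=15h_1+12h_2+4h_3+121$.

*Proof.* For the first three parts we apply Lemma 3.1. By Lemma 3.4, $\gcd(|A|,|B|)$ is $1$, $p_2$ or $p_3$. In the last two cases, $U$ is generated by the residues of $q$ and $r$. Modulo $p_2$ both residues are $-1$, so $|U|=2$. Modulo $p_3$ they have orders $2$ and $3$, so $|U|=6$. The weight $w(A,B)$ is therefore $1$, $h_2$ or $h_3$, respectively.

In (a) and (b), Lemma 3.3 gives $(h_1+5)+2$ pairs $(Q,A)$, and $p_2$ divides $|A|$ in two of them. In (a) there are three pairs $(R,B)$, one of which has $|B|=p_2$. In (b) there are seven, two of which have $|B|=p_2$. The totals are
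$$3(h_1+7)+2(h_2-1)\qquad\text{and}\qquad 7(h_1+7)+4(h_2-1).$$

In (c) there are $(h_1+5)+6$ pairs $(Q,A)$. The prime $p_2$ divides $|A|$ in four of them, and so does $p_3$. There are eight pairs $(R,B)$, two with $|B|=p_2$ and one with $|B|=p_3$. The total is
$$8(h_1+11)+8(h_2-1)+4(h_3-1).$$

Finally, let $G$ have the order in (d). By Lemma 2.1, $G_\ell$ normalizes $G_{p_3}$ and centralizes the other four chosen Sylow subgroups. If it also centralizes $G_{p_3}$, then $G$ is the direct product of $C_\ell$ and a group counted in (c).

Otherwise $E=G_{p_3}G_\ell$ is the unique nonabelian group of order $\ell p_3$. It is generated by conjugates of $G_\ell$, so it centralizes the normal subgroups $G_q$ and $G_r$. It centralizes $G_{p_1}$ and $G_{p_2}$ by Lemma 2.1. Thus $G$ is the direct product of $E$ and a group counted in (b).

In both cases the factors are normal Hall subgroups, so they are determined by $G$. Hence (d) is the sum of (b) and (c). ∎

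*Remark.* The same count applies to the order $p_1p_2q^2r$ when the arrow $p_2\to r$ has label $1$. There are then two pairs $(R,B)$, and
$$\operatorname{gnu}(p_1p_2q^2r)=2(h_1+7)+2(h_2-1)=p_1+p_2+10.$$
For instance, $\operatorname{gnu}(5\cdot3\cdot11^2\cdot7)=18$. Two variable primes thus lead to the binary Goldbach problem, which is why we need a third. The vertex $\ell$ serves to remove the common factor $4$ in (c).

## 4. Linear Equations in Unrelated Primes.

We next need the theorems of Vinogradov and of Chudakov, van der Corput and Estermann on sums of primes, in a form that allows coefficients and congruence conditions. The argument is the classical one. We include it to keep track of the side conditions and of effectivity.

Fix $s\in\{2,3\}$ and positive integers $c_1,\dots,c_s$ with greatest common divisor $1$. Fix a positive even integer $W$ divisible by every prime divisor of $c_1\cdots c_s$, and integers $1\le u_i\le W$ coprime to $W$. Implied constants may depend on these data, and all of them are effective.

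**Definition.** A positive integer $N$ is *admissible* if $N\equiv\sum c_iu_i\pmod W$. It is *represented* if $N=\sum c_ip_i$ for unrelated primes $p_i>W$ with $p_i\equiv u_i\pmod W$.

Let $X$ be a large integer, and put $L=\log X$ and $P=L^{12}$. Define
$$S(\theta)=\sum_{t\le WX}\Lambda(t)\,\mathrm e(t\theta),\qquad S_i(\alpha)=\sum_{1\le x\le X}\Lambda(Wx+u_i)\,\mathrm e(c_ix\alpha).$$
We use two standard estimates. The first is Vinogradov's bound [4, Ch. 25]: if $(a,b)=1$ and $|\theta-a/b|\le b^{-2}$, then
$$S(\theta)\ll\big(Xb^{-1/2}+X^{4/5}+X^{1/2}b^{1/2}\big)L^4. \tag{2}$$
The second is Page's form of the prime number theorem [4, Chs. 14 and 20]. For $b\le WP$, $(v,b)=1$ and $0\le y\le WX$,
$$\sum_{\substack{t\le y\\ t\equiv v\ (b)}}\Lambda(t)=\frac1{\varphi(b)}\Big(y-\delta_b\,\chi(v)\frac{y^\gamma}{\gamma}\Big)+O\big(X\exp(-\eta\sqrt L)\big). \tag{3}$$
Here $\eta>0$ is a constant, and $\chi$ is a possible exceptional real primitive character, depending only on $X$, with conductor $b_1$ and real zero $\gamma\in(1/2,1)$. We put $\delta_b=1$ if $\chi$ exists and $b_1\mid b$, and $\delta_b=0$ otherwise.

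For each reduced fraction $a/b$ with $b\le P$, the *arc* at $a/b$ is the set of $\alpha\in\mathbb R/\mathbb Z$ with $|\alpha-a/b|\le P/X$. These arcs are disjoint when $X$ is large. For $1\le K\le P$, let $\mathfrak m_K$ be the complement of the union of the arcs with $b\le K$.

**Lemma 4.1.** *Uniformly in $K$, we have $\displaystyle\int_{\mathfrak m_K}|S_i(\alpha)|^3\,d\alpha\ll X^2\big(K^{-1/3}+L^{-1}\big)$.*

*Proof.* Put $\theta_j=(c_i\alpha+j)/W$. By orthogonality,
$$S_i(\alpha)=\frac1W\sum_{j=0}^{W-1}\mathrm e(-u_i\theta_j)S(\theta_j)+O(L).$$

Suppose first that $\alpha$ lies on no arc. Let $Z=WX/P$, and choose a reduced fraction $a'/b'$ with $b'\le Z$ and $|\theta_j-a'/b'|\le1/(b'Z)$. Then $\alpha$ is within $P/X$ of a fraction whose denominator divides $c_ib'$, so $b'>P/c_i$. Now (2) gives $S_i(\alpha)\ll XL^{-2}$. Since $\int_0^1|S_i|^2\ll XL$, these $\alpha$ contribute $O(X^2/L)$.

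Next let $\alpha=a/b+\beta$ lie on an arc. Then $\theta_j=a'/b'+c_i\beta/W$ for a reduced fraction with $b'\mid Wb$ and $b'\ge b/c_i$. We apply (3) modulo $b'$ and sum by parts. The first term produces the Ramanujan sum $\mu(b')$. The second produces a Gauss sum of absolute value at most $\sqrt{b_1}$. Both accompanying integrals are $O(\min(X,|\beta|^{-1}))$. As $\varphi(b')\gg b^{0.99}$, we obtain
$$S_i(\alpha)\ll b^{-0.99}\big(1+\delta_{Wb}\sqrt{b_1}\big)\min(X,|\beta|^{-1}).$$
The error term is absorbed because the right side is at least $X/P^2$. The arcs with $b>K$ therefore contribute
$$\ll X^2\sum_{b>K}b^{-1.9}\big(1+\delta_{Wb}\,b_1^{3/2}\big).$$
If $\delta_{Wb}=1$, then $b=tb_1/\gcd(b_1,W)$ for some integer $t\ge1$, and $b^{-1.9}b_1^{3/2}\ll K^{-0.4}t^{-3/2}$. Hence the sum is $O(K^{-0.4})$. ∎

Only boundedly many arcs remain, and on these we can evaluate the integral.

**Proposition 4.2.**

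*(a) If $s=3$, every admissible integer beyond an effectively computable bound is represented.*

*(b) If $s=2$, the admissible integers that are not represented have density zero.*

*Proof.* Write an admissible integer as $N=WM+\sum c_iu_i$, and suppose that $X/2<M\le X$. Put
$$\rho(M)=\int_0^1S_1(\alpha)\cdots S_s(\alpha)\,\mathrm e(-M\alpha)\,d\alpha=\sum_{\substack{x_i\ge1\\ \sum c_ix_i=M}}\ \prod_i\Lambda(Wx_i+u_i).$$

Fix $K$. On an arc with $b\le K$, the prime number theorem for the fixed modulus $Wb$ gives
$$S_i(a/b+\beta)=g_i\int_0^X\mathrm e(c_i\beta y)\,dy+O_K(X/P^2),$$
where
$$g_i=\frac W{\varphi(Wb)}\sum_{\substack{x\bmod b\\ (Wx+u_i,b)=1}}\mathrm e(ac_ix/b).$$
If a prime $p$ divides both $b$ and $W$, choose $i$ with $p\nmid c_i$. The substitution $x\mapsto x+b/p$ multiplies the last sum by $\mathrm e(ac_i/p)\ne1$, so $g_i=0$. If $(b,W)=1$, let $W'$ be the inverse of $W$ modulo $b$. Then
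$$g_i=\frac W{\varphi(W)}\cdot\frac{\mu(b)}{\varphi(b)}\,\mathrm e(-ac_iu_iW'/b).$$

Since $M\le X$, Fourier inversion gives
$$\int_{\mathbb R}\mathrm e(-M\beta)\prod_i\Big(\int_0^X\mathrm e(c_i\beta y)\,dy\Big)\,d\beta=\frac{M^{s-1}}{(s-1)!\,c_1\cdots c_s},$$
and the range $|\beta|>P/X$ contributes $O((X/P)^{s-1})$. It follows that
$$\rho(M)=\kappa\,\mathfrak S_K(N)M^{s-1}+\int_{\mathfrak m_K}S_1\cdots S_s\,\mathrm e(-M\alpha)\,d\alpha+O_K(X^{s-1}/P). \tag{4}$$
Here $\kappa>0$ depends only on the fixed data, and
$$\mathfrak S_K(N)=\sum_{\substack{b\le K\\ (b,W)=1}}\frac{\mu(b)^s}{\varphi(b)^s}\,T_b(N),\qquad T_b(N)=\sum_{\substack{a\bmod b\\ (a,b)=1}}\mathrm e(aN/b).$$
The completed series converges absolutely. Since $T_p(N)\in\{-1,p-1\}$ and $W$ is even, it satisfies
$$\mathfrak S(N)=\prod_{p\nmid W}\Big(1+\frac{(-1)^sT_p(N)}{(p-1)^s}\Big)\ge\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)>0.6.$$

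(a) Let $s=3$. Then $|\mathfrak S(N)-\mathfrak S_K(N)|\le\sum_{b>K}\varphi(b)^{-2}$. By Hölder's inequality and Lemma 4.1, the integral in (4) is $O(X^2(K^{-1/3}+L^{-1}))$. Taking first $K$ and then $X$ large, we get $\rho(M)\gg X^2$.

Triples containing a proper prime power contribute $O(X^{3/2}L^3)$ to $\rho(M)$. In a triple of primes that are not unrelated, some $p_i$ divides $p_j(p_j-1)$ with $j\ne i$. There are $O(X)$ choices for $p_j$, then $O(L)$ choices for $p_i$, and the third prime is determined. These triples contribute $O(XL^4)$. Thus $N$ is represented once $X$ exceeds an effective bound.

(b) Let $s=2$. By Bessel's inequality, the bound $S_i\ll X$ and Lemma 4.1,
$$\sum_M\Big|\int_{\mathfrak m_K}S_1S_2\,\mathrm e(-M\alpha)\,d\alpha\Big|^2\le\int_{\mathfrak m_K}|S_1S_2|^2\,d\alpha\ll X^3\big(K^{-1/3}+L^{-1}\big).$$
Also $|T_b(N)|\le\gcd(b,N)$, so
$$\sum_{N\le2WX}|\mathfrak S(N)-\mathfrak S_K(N)|\ll X\sum_{b>K}\frac{\tau(b)}{\varphi(b)^2}\ll XK^{-1/3}.$$
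Hence, apart from $O(X(K^{-1/3}+L^{-1}))$ values of $M\in(X/2,X]$, we have $\mathfrak S_K(N)\ge1/2$, and the integral in (4) has absolute value at most $\kappa X/8$. For the remaining $M$, and for $X$ large in terms of $K$, this gives $\rho(M)\ge\kappa X/10$.

Proper prime powers contribute $O(X^{1/2}L^2)$. There is at most one solution with $p_1=p_2$. If $p_j\equiv1\pmod{p_i}$, then $p_i$ divides $N-c_j$, so there are $O(L)$ solutions of this kind. Thus $N$ is represented. Since $K$ is arbitrary, the exceptions have density zero. ∎

## 5. Group Numbers.

It remains to check that the formulas of Theorem 3.5 meet no congruence obstruction.

*Proof of Theorem 1 and Corollary 2.* In terms of the primes, the value in Theorem 3.5(d) is
$$\frac{45p_1+36p_2+4p_3+641}{6}.$$
Given $m$, put $N=6m-641$, $(c_1,c_2,c_3)=(45,36,4)$ and $W=210$. We choose units $u_1,u_2,u_3$ modulo $210$ with $45u_1+36u_2+4u_3\equiv N$, using the Chinese remainder theorem.

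- Modulo $6$, take all $u_i\equiv1$. This works because $N\equiv1\equiv85\pmod 6$.
- Modulo $5$, take $u_1\equiv1$. The condition is $u_2-u_3\equiv N$, which has a solution in nonzero residues.
- Modulo $7$, take $u_3\equiv1$. The condition is $3u_1\equiv N-4-u_2$. As $u_1$ and $u_2$ run over $\{2,\dots,6\}$, each side takes five of the seven values. So there is a solution with $u_1,u_2\not\equiv0,1$.

There are finitely many triples $(u_1,u_2,u_3)$. So Proposition 4.2(a) gives an effective $m_0$ such that, for $m\ge m_0$,
$$N=45p_1+36p_2+4p_3$$
with unrelated primes $p_i>210$ satisfying $p_3\equiv1\pmod{42}$ and $p_1,p_2\not\equiv1\pmod7$.

The only arrow in the digraph of $7p_1p_2p_3$ is $7\to p_3$. By Lemma 2.2 we may adjoin a factor $q^2$, with arrows labeled $1,2,2$ from $p_1,p_2,p_3$. By the same lemma we may then adjoin a factor $r^3$, with arrows labeled $2,3$ from $p_2,p_3$. The resulting order $n=7p_1p_2p_3q^2r^3$ has the digraph (1) with $\ell=7$. Hence $\operatorname{gnu}(n)=m$ by Theorem 3.5(d).

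Finally, $7p_1p_2p_3\le7(6m)^3$, and each application of Lemma 2.2 replaces the order by at most a fixed power of itself. This proves Corollary 2. ∎

*Proof of Theorem 3.* The value in Theorem 3.5(a) is $(3p_1+2p_2+33)/2$. If $3\nmid m$, then $N=2m-33$ is coprime to $6$. It is therefore admissible for $(c_1,c_2)=(3,2)$ and $W=6$, with $u_1=1$ and a suitable $u_2\in\{1,5\}$. Apply Proposition 4.2(b), and then Lemma 2.2 twice. We find a set $\mathcal E$ of density zero such that every $m\notin\mathcal E$ with $3\nmid m$ equals $\operatorname{gnu}(n)$ for some cubefree $n>1$ coprime to $6$.

Given such an $n$, use Lemma 2.2 to adjoin a prime $a$ with no arrows, and then a factor $b^2$ with the single arrow $a\xrightarrow{2}b$. By Lemma 2.1, every group of order $nab^2$ is a direct product of groups of orders $n$ and $ab^2$. Lemma 3.4(a) gives three groups of the latter order. Thus $\operatorname{gnu}(nab^2)=3\operatorname{gnu}(n)$, and we may repeat this step.

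So every integer that is not attained lies in $\bigcup_{j\ge0}3^j\mathcal E$. For each $J$, the sets with $j<J$ have density zero, and the others consist of multiples of $3^J$. The union therefore has density zero. ∎

We close with an instance of the main construction. Take $(p_1,p_2,p_3)=(11,13,43)$, so that $(h_1,h_2,h_3)=(5,6,7)$. The prime $q=67079$ is congruent to $1$ modulo $11$ and to $-1$ modulo $13\cdot43$. The prime $r=5381$ is congruent to $-1$ modulo $13$ and has order $3$ modulo $43$. The only further arrow is $7\to43$, so Theorem 3.5(d) gives
$$\operatorname{gnu}\big(7\cdot11\cdot13\cdot43\cdot67079^2\cdot5381^3\big)=75+72+28+121=296.$$
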